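# Multivariate trend filtering at arbitrary inputs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Trend filtering is a sparse generalized lasso that attains the minimax rate for univariate functions whose $k$th derivative has bounded variation. Its multivariate counterparts have had comparable guarantees only on lattices or for $k=0$. For any $n$ inputs in $\mathbb R^d$, $d\ge2$, and any order $k$, we construct a difference operator with $O(n)$ nonzero entries that acts on piecewise polynomials. When $k+1\ge d$, the penalty it induces on the fitted values is equivalent to the least total variation of the $k$th derivative of an interpolant. The resulting estimator is then minimax optimal at every individual configuration of inputs, up to constants depending only on $k$ and $d$, and the minimax risk has an explicit form. We also treat all $k$ and $d$ when the inputs are drawn from a bounded density, or from a regular measure on a surface or fractal. There we find the minimax rate, including its logarithmic factor, and show that the estimator attains it. In one critical case a gap of $\log n$ remains.

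## 1. Introduction.

Suppose that responses $y_1,\dots,y_n$ follow the regression model
$$y_i=f_0(x_i)+\varepsilon_i,\qquad i=1,\dots,n, \tag{1}$$
with inputs $x_i\in\mathbb R^d$ and independent errors satisfying $\mathbb E e^{t\varepsilon_i}\le e^{\sigma^2t^2/2}$ for all $t$. When $d=1$, trend filtering [Kim et al. (2009)] estimates $f_0$ by least squares with an $\ell_1$ penalty on differences of order $k+1$. Its penalty matrix has only $O(n)$ nonzero entries. Tibshirani (2014) showed that it nevertheless attains the same minimax rate as the locally adaptive regression splines of Mammen and van de Geer (1997), a rate that no linear smoother can reach.

Section 7.1 of Tibshirani (2014) asks for a fully multivariate version, starting with the construction of a suitable difference operator. That problem is the subject of this paper, and we take $d\ge2$ throughout. We measure roughness by the total variation of the $k$th derivative,
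$$V(f;U)=\sum_{|\alpha|=k+1}|\partial^\alpha f|(U),\qquad V(f)=V(f;\mathbb R^d),$$
where the derivatives are understood as measures. The multivariate form of locally adaptive regression splines is the infinite-dimensional problem
$$\min_f\ \frac12\sum_{i=1}^n\big(y_i-f(x_i)\big)^2+\lambda V(f). \tag{2}$$
Its behavior is governed by the integer
$$q=k+1-d,$$
because a bump of width $t$ and height $t^q$ has the same variation for every $t$. If $q\ge0$, then $V$ controls the values of $f$ at points. If $q<0$, any data can be interpolated with arbitrarily small variation, so (2) degenerates.

### 1.1. Earlier multivariate proposals.

The theory is most complete on lattices. Hütter and Rigollet (2016) and Sadhanala, Wang and Tibshirani (2016) treat $k=0$. Sadhanala et al. (2024) treat all orders, using differences along the axes, and find a phase transition at $(k+1)/d=1/2$. The white noise model with $k=0$ is studied by del Álamo, Li and Munk (2021).

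For scattered inputs, the closest results concern $k=0$. They are the nearest neighbor fused lasso of Madrid Padilla et al. (2020) and the Voronoigram of Hu, Green and Tibshirani (2022). The latter attains the minimax rate $n^{-1/d}$ over bounded functions of bounded variation, up to logarithmic factors, when the input density is bounded above and below. The recent pointwise results of Chatterjee and Ghoshal (2026) and Zhang (2026) are also for $k=0$.

Higher order methods for scattered inputs include triograms [Koenker and Mizera (2004)], graph trend filtering [Wang et al. (2016)] and Hessian total variation [Aziznejad, Campos and Unser (2023)]. We know of no proof that they are minimax optimal over a ball of $V$ at scattered inputs. A separate line of work penalizes mixed derivatives [Fang, Guntuboyina and Sen (2021), Ki, Fang and Guntuboyina (2024)]. It concerns different function classes, and its exact lasso forms can have order $n^d$ columns.

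### 1.2. Summary of our results.

We construct a generalized lasso with the following properties.

- It has $O(n)$ variables and $O(n)$ nonzero matrix entries, for every order and every set of inputs (Lemma 1).

- For $q\ge0$, its penalty on the fitted values is equivalent to that of (2), with constants that do not depend on the inputs (Theorem 1).

- For $q\ge0$, it is minimax optimal over $\{f:V(f)\le C\}$ at each fixed set of inputs (Corollary 1). The minimax average squared error is of exact order
$$\frac1n\min_{j\ge1}\Big\{\sigma^2j+\frac{C^2W_j}{j^2}\Big\},$$
where $W_j$ is the cost of clustering the inputs around $j$ centers, defined in (8). Ties, clusters and collinear points are all allowed, and $C$ need not be known (Theorem 4). Linear smoothers, such as thin plate splines, obey a lower bound with $j$ in place of $j^2$.

- For all $k$ and $d$, consider bounded functions and inputs drawn from any bounded density on the unit cube, and put $s=(k+1)/d$. The minimax rate is $n^{-2s/(2s+1)}$ if $s>1/2$ and $(\log n/n)^s$ if $s<1/2$, and the estimator attains it (Theorem 5). To our knowledge, the exact logarithm is new even for $k=0$.

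### 1.3. Why take polynomials as the unknowns?

On the line, any $k+2$ consecutive inputs carry a divided difference. In higher dimensions, nearby inputs may lie on or close to an algebraic variety, and then they do not determine a polynomial stably. We therefore keep local polynomials as variables and penalize their differences.

This needs a mesh that is fine where the inputs are close together, and the size of such a mesh is not bounded in terms of $n$. The excess cubes all lie in wide empty annuli. The key observation (Lemma 2) is that one polynomial suffices on a whole annulus, however wide, if its derivatives of order at most $q$ are taken from the inner end and the others from the outer end.

Several of our tools are borrowed. The cubes and the partition of unity are Whitney's [Stein (1970)]. Formulas of linear size for Sobolev trace norms are known when the integrability exponent exceeds $d$ [Fefferman, Israel and Luli (2014), Shvartsman (2017)]; here that exponent is 1. Our count of cubes follows ideas of Gonzalez (1985) and Callahan and Kosaraju (1995). The upper bound combines adaptive partitions [Birman and Solomyak (1967)], dyadic rings [Arya et al. (1998), Cohen et al. (1999)], multiwavelets [Alpert (1993)] and level-dependent thresholds [Donoho and Johnstone (1998)]. The lower bound uses the greedy rule of Mettu and Plaxton (2003), and test functions on annuli as in Grigor'yan, Netrusov and Yau (2004).

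Section 2 defines the estimator, and Section 3 relates it to (2). Sections 4 and 5 give rates for fixed and random inputs, and Section 6 lists what remains open. The longer proofs of lemmas are in the Appendix.

## 2. A difference operator for scattered inputs.

Distances in $\mathbb R^d$ are measured in the maximum norm $|\cdot|$. Dyadic cubes are half-open. A cube $Q$ has side $\ell(Q)$ and center $c(Q)$, and $aQ$ is the closed concentric cube of side $a\ell(Q)$. Constants in $\lesssim$, $\asymp$ and $O(\cdot)$ depend only on $k$ and $d$ unless stated otherwise.

We fix a smooth $\varphi:\mathbb R^d\to[0,1]$ that equals 1 on $\{|x|\le1\}$ and vanishes on $\{|x|\ge2\}$. Let $\mathcal P$ be the polynomials of total degree at most $k$, with norms
$$[P]_{z,t}=\sum_{|\alpha|\le k}t^{|\alpha|}|\partial^\alpha P(z)|,\qquad [P]_Q=[P]_{c(Q),\ell(Q)}.$$
Since $\mathcal P$ is finite-dimensional, $[P]_{z,t}$ is comparable to the maximum of $|P|$ on any cube of side $\asymp t$ within distance $O(t)$ of $z$.

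### 2.1. The mesh.

Let $X\subset\mathbb R^d$ be finite and nonempty, and let $h\ge0$ be a resolution. Put
$$\rho(x)=h+\operatorname{dist}(x,X).$$
The *mesh cubes* are the maximal dyadic cubes with $8\ell(Q)\le\inf_Q\rho$. They partition $\{\rho>0\}$. Distinct mesh cubes are *neighbors*, written $Q\sim Q'$, if $2Q$ meets $2Q'$.

For nonempty $S\subseteq X$, fix $z_S\in S$ and put $r_S=h+\operatorname{diam}S$ and $R_S=\operatorname{dist}(S,X\setminus S)$, with $R_X=\infty$. Call $S$ a *cluster* if $R_S>100r_S$. For a cluster, define the annuli
$$A_S(a)=\{x:\ ar_S<|x-z_S|<R_S/a\}.$$
The *gap* of $S$ is the union of the mesh cubes contained in $A_S(10)$. Empty gaps are discarded, and mesh cubes that lie in no gap are called *free*. Let $I_S$ be the smallest set of consecutive powers of two that contains the sides of all cubes in the gap. For $\ell\in I_S$, define the *frame*
$$F_{S,\ell}=\{x:\ 6\ell\le|x-z_S|\le21\ell\}.$$

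The *cells* are the free cubes and the gaps. When $h=0$, every singleton $\{z\}\subseteq X$ is a cluster whose gap contains a punctured neighborhood of $z$, and we add $z$ to that cell.

**Lemma 1.** *The cells partition $\mathbb R^d$, and the following hold.*

*(a) On a mesh cube $Q$ of side $\ell$ we have $8\ell\le\rho\le18\ell$. It has $O(1)$ neighbors, which lie in $9Q$ and have sides between $\ell/2$ and $2\ell$. The cubes $9Q$ have bounded overlap.*

*(b) The annuli $A_S(2)$ of distinct clusters are disjoint, and $F_{S,\ell}\subset A_S(2)$ for $\ell\in I_S$. Each point lies in at most two frames. On a cube of side $\ell$ in the gap of $S$ we have $7\ell\le|x-z_S|\le20\ell$. A gap has $O(1)$ cubes of each side, and $O(1)$ cubes with a neighbor outside the gap.*

*(c) There are $O(\#X)$ cells, and $O(\#X)$ pairs of neighbors lying in different cells.*

### 2.2. Generalized lasso form.

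Let $X$ be the set of inputs. The parameter $\beta$ consists of one polynomial in $\mathcal P$ for each cell. Write $g_\beta$ for the resulting piecewise polynomial, and $P_Q$ for the polynomial of the cell containing the mesh cube $Q$.

The difference operator $D$ has one row for each ordered pair $Q\sim Q'$ in different cells and each $|\alpha|\le k$:
$$(D\beta)_{Q,Q',\alpha}=\ell(Q)^{|\alpha|-q}\,\partial^\alpha(P_Q-P_{Q'})(c(Q)).$$
Thus
$$\|D\beta\|_1=\sum_{Q\sim Q'}\ell(Q)^{-q}[P_Q-P_{Q'}]_Q,$$
which vanishes exactly when $g_\beta$ is a single polynomial. The *multivariate trend filtering* estimate is $\hat g=g_{\hat\beta}$, where
$$\hat\beta\in\operatorname*{argmin}_\beta\ \frac12\sum_{i=1}^n\big(y_i-g_\beta(x_i)\big)^2+\lambda\|D\beta\|_1. \tag{3}$$
This is equivalent to a convex quadratic program that is bounded below, so a solution exists. The fitted values are unique. For $k=0$, (3) is a weighted fused lasso on the graph of cells.

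### 2.3. Computational considerations.

Each row of $D$ involves two polynomials, and each fitted value involves one. By Lemma 1(c), problem (3) has $O(n)$ variables and $O(n)$ nonzero matrix entries. In particular, multiplication by $D$ or $D^T$ takes $O(n)$ operations, as in one dimension. These counts do not depend on the ratio of the largest to the smallest distance between inputs.

## 3. Continuous-space representation.

A *block of size $t$* is a union of $O(1)$ closed cubes from a grid of spacing $\asymp t$, in which any two cubes are joined by a chain of cubes sharing faces. Frames are blocks because $d\ge2$. Let $\pi_Uf$ be the $L^2(U)$ projection of $f$ onto $\mathcal P$, which is defined for every integrable $f$. On a block $U$ of size $t$,
$$\int_U|f-\pi_Uf|\lesssim t^{k+1}V(f;U), \tag{4}$$
$$\sup_U|f-\pi_Uf|\lesssim t^qV(f;U)\qquad\text{if }q\ge0\text{ and }f\text{ is continuous}. \tag{5}$$
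For a box and smooth $f$, these are the Bramble–Hilbert lemma [Brenner and Scott (2008), Chapter 4] and its combination with the embedding of $W^{d,1}$ into the bounded continuous functions [Adams and Fournier (2003), Theorem 4.12]. They extend to blocks by comparing the projections on two adjacent cubes with the projection on their union. They extend to nonsmooth $f$ by mollification, since $U$ is closed.

Let $U'\subseteq U$ be blocks of size $t$ within distance $O(t)$ of $z$. Applying $\pi_{U'}$ to $f-\pi_Uf$ and using (4) gives, for every value of $q$,
$$[\pi_Uf-\pi_{U'}f]_{z,t}\lesssim t^qV(f;U). \tag{6}$$
The next lemma extends these estimates across any number of scales with no loss.

**Lemma 2.** *Let $I$ be a finite or infinite set of consecutive powers of two. For $t\in I$, let $U_t$ be a block of size $t$ within distance $O(t)$ of $z$. Suppose that $U_t\cap U_{2t}$ contains a cube of side $\asymp t$ whenever $t,2t\in I$, and that $\nu=\sum_{t\in I}V(f;U_t)$ is finite. Then there is $P\in\mathcal P$ with*
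$$[P-\pi_{U_t}f]_{z,t}\lesssim t^q\nu\qquad\text{for all }t\in I.$$
*If $q\ge0$ and $f$ is continuous, then also $\sup_{U_t}|f-P|\lesssim t^q\nu$, and $P(z)=f(z)$ when $\inf I=0$.*

*Proof.* Put $a_\alpha(t)=\partial^\alpha(\pi_{U_t}f)(z)$. Using (6) twice, with the common cube as $U'$,
$$|a_\alpha(t)-a_\alpha(2t)|\lesssim t^{q-|\alpha|}\big(V(f;U_t)+V(f;U_{2t})\big).$$
If $|\alpha|\le q$, define $\partial^\alpha P(z)$ as the value of $a_\alpha$ at the lower end of $I$. If $|\alpha|>q$, use the upper end. When that end is $0$ or $\infty$, take the limit, which exists by the display.

In either case, the factor $t^{q-|\alpha|}$ does not increase as $t$ moves toward the chosen end. Summing increments therefore gives $|\partial^\alpha P(z)-a_\alpha(t)|\lesssim t^{q-|\alpha|}\nu$, which is the first claim. The second follows from (5). The third holds because $a_0(t)\to f(z)$ as $t\to0$. ∎

**Theorem 1.** *The following hold for any inputs and any $h\ge0$.*

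*(a) For every $\beta$ there is a smooth function $f_\beta$ on $\mathbb R^d$ with*
$$V(f_\beta)+\sum_Q\ell(Q)^{-q}\sup_Q|f_\beta-g_\beta|\lesssim\|D\beta\|_1,$$
*where the sum is over mesh cubes. If $h=0$, then $f_\beta=g_\beta$ at the inputs.*

*(b) For every $f$ with $V(f)<\infty$ there is $\beta$ with $\|D\beta\|_1\lesssim V(f)$ and $P_Q=\pi_Qf$ on all free cubes. If $h=0$, $q\ge0$ and $f$ is continuous, then $g_\beta=f$ at the inputs.*

*In particular, if $h=0$ and $q\ge0$, then for every $\theta:X\to\mathbb R$,*
$$\min\{\|D\beta\|_1:\ g_\beta|_X=\theta\}\ \asymp\ \inf\{V(f):\ f\text{ continuous},\ f|_X=\theta\}. \tag{7}$$

*Proof.* (a) Divide the functions $\varphi(2(x-c(Q))/\ell(Q))$ by their sum over all mesh cubes. By Lemma 1(a), this gives a partition of unity $(\phi_Q)$ on $\{\rho>0\}$, with $\phi_Q$ supported in $2Q$ and $|\partial^\alpha\phi_Q|\lesssim\ell(Q)^{-|\alpha|}$ for $|\alpha|\le k+1$.

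Put $f_\beta=\sum_Q\phi_QP_Q$. On $Q$ we have $f_\beta-P_Q=\sum_{Q'\sim Q}\phi_{Q'}(P_{Q'}-P_Q)$, and hence
$$\sup_Q|\partial^\alpha(f_\beta-P_Q)|\lesssim\ell(Q)^{-|\alpha|}\sum_{Q'\sim Q}[P_Q-P_{Q'}]_Q,\qquad|\alpha|\le k+1.$$
Take $\alpha=0$ for the second term in the claim. Take $|\alpha|=k+1$ and integrate over $Q$ for the first. If $h=0$ and $z\in X$, then near $z$ the function $f_\beta$ equals the polynomial of the cell of $z$. So it extends smoothly to $z$, with value $g_\beta(z)$.

(b) On the gap of $S$, use the polynomial that Lemma 2 gives for the frames $F_{S,\ell}$, $\ell\in I_S$, and the point $z_S$. By Lemma 1(b) and (6), every cube $Q$ in the gap satisfies
$$\ell(Q)^{-q}[P_Q-\pi_Qf]_Q\lesssim V(f;A_S(2)).$$
Only $O(1)$ cubes of this gap appear in $D$. For any neighbors $Q\sim Q'$, (6) also gives $\ell(Q)^{-q}[\pi_Qf-\pi_{Q'}f]_Q\lesssim V(f;9Q)$. Therefore
$$\|D\beta\|_1\lesssim\sum_QV(f;9Q)+\sum_SV(f;A_S(2))\lesssim V(f).$$
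The interpolation property is the last claim of Lemma 2, applied to the singleton clusters. ∎

## 4. Rates of convergence at arbitrary inputs.

In this section $q\ge0$, $h=0$, and the inputs are fixed and arbitrary. We identify a function with its vector of values at $x_1,\dots,x_n$, and write $\|\cdot\|_2$ and $\langle\cdot,\cdot\rangle$ for the Euclidean norm and inner product. Let $\mathcal F(C)$ be the class of continuous functions with $V(f)\le C$.

For a finite nonempty set $Z\subset\mathbb R^d$, define the clustering costs
$$W(Z)=\sum_{i:\,x_i\notin Z}\operatorname{dist}(x_i,Z)^{2q},\qquad W_j=\inf_{\#Z\le j}W(Z). \tag{8}$$
When $q=1$, $W_j$ is the usual within-cluster sum of squares, up to the choice of norm. Put
$$\Psi=\min_{j\ge1}\Big\{\sigma^2j+\frac{C^2W_j}{j^2}\Big\},\qquad\Psi_{\rm lin}=\min_{j\ge1}\Big\{\sigma^2j+\frac{C^2W_j}{j}\Big\}.$$

### 4.1. Minimax convergence rate.

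Inputs that are costly to cluster support many well separated signals.

**Lemma 3.** *Suppose that $W_j\ge ju^2$ for some $j\ge1$ and $u>0$. Then there are $B\gtrsim j$ smooth functions $\psi_1,\dots,\psi_B$ with disjoint supports such that $V(\psi_l)\lesssim1$ and $\|\psi_l\|_2\gtrsim u$.*

**Theorem 2.** *Let the errors be $N(0,\sigma^2)$. For any inputs and any $C>0$,*
$$\inf_{\hat f}\sup_{f_0\in\mathcal F(C)}\mathbb E\|\hat f-f_0\|_2^2\gtrsim\Psi,\qquad\inf_{\hat f\ \rm linear}\ \sup_{f_0\in\mathcal F(C)}\mathbb E\|\hat f-f_0\|_2^2\gtrsim\Psi_{\rm lin}.$$

*Proof.* The class contains all constants, so both risks are at least $\sigma^2$. For the first bound we may thus assume that $j=\lfloor\Psi/(2\sigma^2)\rfloor\ge1$. By the definition of $\Psi$, we have $C^2W_j/j^2\ge\sigma^2j$. So Lemma 3 applies with $u=\sigma j/C$. Discard functions if necessary so that $B\le j$.

The vectors $\psi_l$ are orthogonal. In the corresponding orthonormal coordinates, $\mathcal F(C)$ contains an $\ell_1$ ball in $\mathbb R^B$ of radius $R\gtrsim Cu$. This ball contains $\{\pm R/B\}^B$, and $R/B\gtrsim\sigma$. Under the uniform prior on these points, each coordinate has Bayes risk $\gtrsim\sigma^2$. The total is $\gtrsim\sigma^2j\gtrsim\Psi$.

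For the second bound, take $j=\lfloor\Psi_{\rm lin}/(2\sigma^2)\rfloor$ and $u^2=\sigma^2j/C^2$, so that Lemma 3 applies again. The uniform prior on the $2B$ vertices of the $\ell_1$ ball has mean zero and covariance $(R^2/B)I$. Under it, the best linear estimator has risk
$$\frac{R^2\sigma^2}{R^2/B+\sigma^2}\ge\frac12\min\{R^2,B\sigma^2\}\gtrsim\sigma^2j.\qquad∎$$

### 4.2. Trend filtering convergence rate.

The errors enter our analysis only through
$$\Gamma(\lambda)=\sup_\beta\Big\{\langle\varepsilon,g_\beta\rangle-\tfrac12\|g_\beta\|_2^2-\lambda\|D\beta\|_1\Big\}.$$
Indeed, by optimality of $\hat\beta$, the criterion (3) at any $\beta$ exceeds its minimum by at least $\frac12\|\hat g-g_\beta\|_2^2$. Expand the squares and use $\|D\hat\beta\|_1\ge\|D(\hat\beta-\beta)\|_1-\|D\beta\|_1$. This gives
$$\|\hat g-f_0\|_2^2\le\|g_\beta-f_0\|_2^2+4\lambda\|D\beta\|_1+2\Gamma(\lambda). \tag{9}$$
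Both (9) and the next lemma hold for all $q$ and $h$.

We bound $\Gamma$ using a *forest*, by which we mean a finite family of sets with the following properties. The roots are disjoint and cover the inputs. Each node that is not a leaf has $O(1)$ children, which are disjoint subsets covering its inputs. On the inputs in a leaf, every $g_\beta$ agrees with some member of $\mathcal P$. For a node $A$, write
$$e_A(g)^2=\min_{P\in\mathcal P}\sum_{i:\,x_i\in A}\big(g(x_i)-P(x_i)\big)^2.$$

**Lemma 4.** *Suppose that a forest has $O(K)$ roots, and that its nonleaf nodes fall into classes $\mathcal A_0,\mathcal A_1,\dots$ with $\#\mathcal A_j\lesssim2^{aj}K$. Suppose also that, for some $\kappa>0$,*
$$\sum_{A\in\mathcal A_j}e_A(g_\beta)\lesssim2^{-\kappa j}\,\frac\lambda\sigma\,\|D\beta\|_1\qquad\text{for all }j\ge1\text{ and all }\beta.$$
*Then $\mathbb E\Gamma(\lambda)\lesssim\sigma^2K$, with a constant that also depends on $a$ and $\kappa$.*

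For $q\ge0$ and $h=0$, a suitable forest can be grown from the mesh of any set of centers $Z$. This gives the following bound.

**Lemma 5.** *For every finite nonempty $Z$ and every $\lambda>0$,*
$$\mathbb E\Gamma(\lambda)\lesssim\sigma^2\,\#Z+\sigma^4W(Z)/\lambda^2.$$

**Theorem 3.** *Let $k+1\ge d$. There is $b=b(k,d)$ such that, for any inputs, any $f_0$ and any $\lambda>0$,*
$$\mathbb E\|\hat g-f_0\|_2^2\le\inf_{f\ \rm continuous}\big\{\|f-f_0\|_2^2+b\lambda V(f)\big\}+b\min_{j\ge1}\Big\{\sigma^2j+\frac{\sigma^4W_j}{\lambda^2}\Big\}.$$

*Proof.* Given $f$, use in (9) the parameter $\beta$ from Theorem 1(b). Then take expectations, apply Lemma 5, and optimize over $Z$. ∎

Taking $f=f_0$ and comparing with Theorem 2 gives our main conclusion.

**Corollary 1.** *Let $k+1\ge d$ and let the errors be $N(0,\sigma^2)$. Let $j$ attain the minimum in $\Psi$, and put $\lambda=\sigma^2j/C$. Then for every $n$ and every $x_1,\dots,x_n\in\mathbb R^d$,*
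$$\sup_{f_0\in\mathcal F(C)}\mathbb E\|\hat g-f_0\|_2^2\ \asymp\ \inf_{\hat f}\sup_{f_0\in\mathcal F(C)}\mathbb E\|\hat f-f_0\|_2^2\ \asymp\ \Psi,$$
*with constants depending only on $k$ and $d$.*

**Remark.** Here are three special cases, with $C$ and $\sigma$ fixed.

- For any inputs in $[0,1]^d$, a grid of centers gives $W_j\lesssim nj^{-2q/d}$. The average squared error is $O(n^{-(2k+2)/(2k+2+d)})$, with no condition on the spacing.
- Suppose that the inputs lie in a set that can be covered by $O(t^{-\gamma})$ balls of radius $t$, for all $t\le1$. Then $W_j\lesssim nj^{-2q/\gamma}$, and the error is $O(n^{-2s/(2s+1)})$ with $s=1+q/\gamma$.
- If $k+1=d$ and the inputs are distinct, then $W_j=n-j$ for $j\le n$. So linear trend filtering in the plane has worst-case error of exact order $n^{-2/3}$ at *every* set of $n$ distinct points. At no such set can a linear smoother improve on $n^{-1/2}$.

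**Remark.** By (7), the same upper bounds hold for the fitted values of the continuous problem (2). The derivation of (9) applies to any seminorm, and passing to an equivalent seminorm only rescales $\lambda$ in the bound on $\Gamma$.

### 4.3. Functions with unknown total variation.

For $j=1,\dots,n$, put $\lambda_j=\sigma\sqrt{W_j/j}$, and let $m_j$ be the minimum value of (3) at $\lambda=\lambda_j$. Let $\hat\jmath$ minimize $m_j+b\sigma^2j$, and let $\hat g$ be the estimate at $\lambda_{\hat\jmath}$.

**Theorem 4.** *Let the errors be $N(0,\sigma^2)$ and let $b=b(k,d)$ be large enough. For any inputs and every $C>0$, this estimate satisfies $\sup_{f_0\in\mathcal F(C)}\mathbb E\|\hat g-f_0\|_2^2\lesssim\Psi$.*

*Proof.* Since $W_n=0$, some $j\le n$ attains the minimum in $\Psi$. Let $\beta$ represent $f_0$ as in Theorem 1(b), and put $\delta=\hat g-f_0$. The definition of $\hat\jmath$ gives
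$$\tfrac12\|\delta\|_2^2\le\langle\varepsilon,\delta\rangle+\lambda_j\|D\beta\|_1-\lambda_{\hat\jmath}\|D\hat\beta\|_1+b\sigma^2(j-\hat\jmath).$$
Let $l=\max(j,\hat\jmath)$, so that $\lambda_l\le\min(\lambda_j,\lambda_{\hat\jmath})$. The definition of $\Gamma$, applied to $(\hat\beta-\beta)/2$, gives
$$\langle\varepsilon,\delta\rangle\le\tfrac14\|\delta\|_2^2+\lambda_l\|D(\hat\beta-\beta)\|_1+2\Gamma(\lambda_l).$$
Combining the two,
$$\tfrac14\|\delta\|_2^2\le2\lambda_j\|D\beta\|_1+2b\sigma^2j+\sum_{i=1}^n\big(2\Gamma(\lambda_i)-b\sigma^2i\big)_+.$$
The first two terms are $O(\Psi)$, because $\lambda_jC\le\Psi/2$. For the sum, homogeneity shows that
$$\xi_i:=\sqrt{2\Gamma(\lambda_i)}=\sup\{\langle\varepsilon,g_{\beta'}\rangle-\lambda_i\|D\beta'\|_1:\ \|g_{\beta'}\|_2\le1\},$$
which is a 1-Lipschitz function of $\varepsilon$. Lemma 5 gives $\mathbb E\xi_i^2\le b_0\sigma^2i$ for some $b_0=b_0(k,d)$; if $\lambda_i=0$, let $\lambda\downarrow0$ in that lemma. For $b\ge2b_0+2$, the $i$th summand is at most $2\big((\xi_i-\mathbb E\xi_i)_+^2-\sigma^2i\big)_+$. By Gaussian concentration, its mean is at most $4\sigma^2e^{-i/2}$. These means sum to $O(\sigma^2)=O(\Psi)$. ∎

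The proof is unchanged if $W_j$ is replaced by a nonincreasing sequence within a constant factor of it, so approximate clustering is enough.

## 5. Rates of convergence for every order.

When $q<0$, a bound on $V(f)$ says nothing about $f$ at fixed points. As in Hu, Green and Tibshirani (2022), we therefore consider random inputs and bounded functions. The results of this section hold for either sign of $q$.

Let the inputs be i.i.d. from a distribution $\mu$ on $[0,1)^d$, independent of the errors. Assume that for some $L\ge1$ and $\gamma\in(0,d]$, and for every power of two $t\le1$,
$$\mu(R)\le Lt^\gamma\ \text{ for all dyadic }R\text{ of side }t,\quad\text{and at most }Lt^{-\gamma}\text{ of them have }\mu(R)>0. \tag{10}$$
Every bounded density satisfies (10) with $\gamma=d$. So does every Ahlfors regular measure of dimension $\gamma$, such as the volume measure of a compact smooth surface. Assume that the effective smoothness
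$$s=1+q/\gamma$$
is positive. For $\gamma=d$, it equals $(k+1)/d$.

Let $\mathcal F(C,M)$ be the class of functions with $V(f)\le C$ and $|f|\le M$. Write $\pi_tf$ for the function equal to $\pi_Rf$ on each dyadic cube $R$ of side $t$. We identify $f$ with $\lim_{t\to0}\pi_tf$. This limit equals $f$ at continuity points and Lebesgue almost everywhere, and the proof below shows that it exists $\mu$-almost everywhere. In this section, constants may also depend on $L,\gamma,C,M,\sigma$, and $n$ is sufficiently large.

**Theorem 5.** *Define*
$$r_n=\begin{cases}n^{-2s/(2s+1)},&s>1/2,\\ n^{-1/2}(\log n)^{3/2},&s=1/2,\\ (\log n/n)^s,&s<1/2.\end{cases}$$
*Let $\eta$ be the smallest power of two with $n\eta^\gamma\ge\log n$. Take $h=8\eta$ and $\lambda=bnr_n$, with $b$ a large enough constant. Then*
$$\sup_{f_0\in\mathcal F(C,M)}\frac1n\mathbb E\|\hat g-f_0\|_2^2\lesssim r_n.$$
*For $N(0,\sigma^2)$ errors and every $\mu$ satisfying (10), the minimax risk is $\gtrsim r_n$ if $s\ne1/2$, and $\gtrsim r_n/\log n$ if $s=1/2$.*

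*Proof.* **Approximation.** By (6), each dyadic cube $R$ of side $t$ satisfies
$$\sup_R|\pi_{t/2}f-\pi_tf|\lesssim t^qV(f;\bar R). \tag{11}$$
Hence $\int|\pi_{t/2}f_0-\pi_tf_0|\,d\mu\lesssim t^{\gamma+q}=t^{\gamma s}$. Summing over $t\le\eta$ shows that the limit exists $\mu$-almost everywhere and that $\int|f_0-\pi_\eta f_0|\,d\mu\lesssim\eta^{\gamma s}$. The integrand is $O(M)$, so the same bound holds for its square.

A mesh cube containing an input has $\inf\rho=h$, so its side is $\eta$. It is free, since the annuli $A_S(10)$ contain no inputs. Theorem 1(b) therefore gives $\beta$ with $\|D\beta\|_1\lesssim1$ and $g_\beta=\pi_\eta f_0$ at the inputs. By (9),
$$\mathbb E\|\hat g-f_0\|_2^2\lesssim n\eta^{\gamma s}+\lambda+\mathbb E\Gamma(\lambda).$$
The first two terms are $O(nr_n)$, and it remains to bound the third.

**Decomposition across scales.** There are $O(n)$ dyadic cubes with positive mass and side $t\in[\eta,1]$. By Chernoff's bound, with probability $1-O(n^{-2})$ each of them contains $O(nt^\gamma)$ inputs. Since $\Gamma\le\|\varepsilon\|_2^2/2$, the complementary event is negligible. We condition on inputs with this property.

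Fix any $\beta$. For a dyadic cube $R$ of side $t\in[\eta,1]$ that contains an input, put
$$\Delta_R=(\pi_{t/2}f_\beta-\pi_tf_\beta)1_R\ \text{ if }t>\eta,\qquad\Delta_R=(g_\beta-\pi_\eta f_\beta)1_R\ \text{ if }t=\eta.$$
Then $g_\beta=\pi_1f_\beta+\sum_R\Delta_R$ at the inputs. When $t=\eta$, we have $\Delta_R=\pi_R(g_\beta-f_\beta)$ on $R$. So (11) and Theorem 1(a) give $\sum_{\ell(R)=t}\sup|\Delta_R|\lesssim t^q\|D\beta\|_1$ for every $t$, and therefore
$$\sum_{\ell(R)=t}\|\Delta_R\|_2\lesssim a_t\|D\beta\|_1,\qquad a_t=\sqrt n\,t^{\gamma(s-1/2)}. \tag{12}$$

**The case $s>1/2$.** Choose a power of two $t_0>\eta$ with $t_0^{-\gamma}\asymp n^{1/(2s+1)}$. Then $a_{t_0}\asymp t_0^{-\gamma}\asymp\lambda$. The dyadic cubes that contain inputs and have sides in $[\eta,t_0]$ form a forest.

Let $\mathcal A_j$ consist of its nonleaf nodes of side $2^{-j}t_0$. By (10), $\#\mathcal A_j\lesssim2^{\gamma j}t_0^{-\gamma}$. Also $e_A(g_\beta)\le\sum_{R\subseteq A}\|\Delta_R\|_2$, so (12) verifies the hypothesis of Lemma 4 with $\kappa=\gamma(s-1/2)$. Hence $\mathbb E\Gamma(\lambda)\lesssim t_0^{-\gamma}\asymp nr_n$.

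**The case $s\le1/2$.** Let $\Pi$ be the projection in $\mathbb R^n$ onto the evaluations of $\mathcal P$. Each $\Delta_R$ lies in a subspace of dimension $O(1)$ that does not depend on $\beta$. With probability $1-O(n^{-2})$, the projections of $(I-\Pi)\varepsilon$ onto all these subspaces have norm $O(\sqrt{\log n})$. On that event, (12) gives
$$\langle(I-\Pi)\varepsilon,g_\beta\rangle\lesssim\sqrt{\log n}\sum_{\eta\le t\le1}a_t\,\|D\beta\|_1\asymp nr_n\|D\beta\|_1.$$
So $\Gamma(\lambda)\le\|\Pi\varepsilon\|_2^2/2$ there, if $b$ is large. By the Cauchy–Schwarz inequality, the complementary event contributes $O(1)$. Thus $\mathbb E\Gamma(\lambda)=O(1)$.

**Lower bounds.** Fix a power of two $t\in[\eta,1]$. By (10), the dyadic cubes of side $t$ with mass at least $t^\gamma/(2L)$ carry at least half of $\mu$. We can therefore choose $B\asymp t^{-\gamma}$ of them with disjoint doubles. For each chosen $R$, put $\psi_R(x)=\varphi(2(x-c(R))/t)$. Then $V(\psi_R)\asymp t^{-q}$ and $\int\psi_R^2\,d\mu\asymp t^\gamma$.

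Form $K=\lfloor B/G\rfloor$ groups of $G$ cubes, where $16\le G\le B$. Select one cube uniformly and independently from each group, and let $f_0$ be $a$ times the sum of the selected $\psi_R$. Suppose that, for a small constant $c$,
$$a\le M,\qquad aKt^{-q}\le c,\qquad a^2nt^\gamma\le c\log G. \tag{13}$$
Then $f_0\in\mathcal F(C,M)$. Changing the selection in one group changes the law of the data by at most $\frac14\log G$ in Kullback–Leibler divergence. By Fano's inequality, every rule misidentifies that selection with probability at least $1/2$.

Given an estimate, identify the selection by taking the nearest $a\psi_R$ on the inputs in the supports of the group. If this rule is wrong, the squared error on those inputs is at least $a^2/4$ times the number of inputs in the selected cube. That number is at least $nt^\gamma/(4L)$ with probability tending to one. Summing over the groups, the average squared error has expectation $\gtrsim Ka^2t^\gamma$.

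For $s>1/2$, take $G=16$, $t=t_0$, and $a$ a small multiple of $t^{\gamma s}$. For $s\le1/2$, take $t=\eta$, $G=\lceil\eta^{-\gamma s}\rceil$, and $a$ a small constant. In both cases (13) holds. The resulting bounds are $n^{-2s/(2s+1)}$ and $(\log n/n)^s$, respectively. ∎

## 6. Extensions and discussion.

The two main properties of univariate trend filtering, a penalty matrix of linear size and minimax optimality, both extend to scattered inputs in any dimension. For $k+1\ge d$, neither requires any regularity of the inputs.

Several questions remain. Theorem 5 leaves a gap of $\log n$ at $s=1/2$, and for $k+1<d$ we have not treated distributions that violate (10). Our loss is measured at the inputs, not at new points. The operator $D$ acts on auxiliary coefficients as well as on the fitted values, and we do not know whether (7) can be achieved by a matrix acting on the fitted values alone. Finally, the constants in the mesh were chosen to simplify the proofs. They grow quickly with $d$, and we have not studied the method numerically.

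## Appendix: Proofs of the remaining lemmas.

### Proof of Lemma 1.

(a) The lower bound on $\rho$ holds by definition. The parent of $Q$ contains a point where $\rho<16\ell$, and $\rho$ is 1-Lipschitz, so $\rho\le18\ell$ on $Q$. It follows that $7\ell\le\rho\le19\ell$ on $2Q$ and $4\ell\le\rho\le22\ell$ on $9Q$.

Since sides are powers of two, those of neighbors differ by a factor of at most 2, and so neighbors lie in $9Q$. The counting claims hold because only $O(1)$ dyadic cubes of side $\asymp\rho(x)$ lie within distance $O(\rho(x))$ of a point $x$.

(b) Any two clusters $S,T$ are nested or disjoint. Otherwise $R_S\le\operatorname{diam}T$ and $R_T\le\operatorname{diam}S$, which gives the contradiction $R_S\le r_T<R_T\le r_S<R_S$.

If $S\subsetneq T$, then $R_S\le r_T$. So $A_S(2)$ lies within $3r_T/2$ of $z_T$ and misses $A_T(2)$. If $S$ and $T$ are disjoint, then $|z_S-z_T|\ge\max(R_S,R_T)$, and again the annuli are disjoint. In particular, the cells form a partition.

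When $|x-z_S|\le R_S/2$, the triangle inequality gives $\big|\rho(x)-|x-z_S|\big|\le r_S$. On $A_S(10)$ the right side is at most $|x-z_S|/10$. So by (a), a cube of side $\ell$ in the gap satisfies $7\ell\le|x-z_S|\le20\ell$, and there are $O(1)$ such cubes. It also follows that
$$r_S<2\ell,\qquad R_S>70\ell. \tag{14}$$
These inequalities extend to all $\ell\in I_S$, and they give $F_{S,\ell}\subset A_S(2)$. Since $21/6<4$, each point lies in at most two frames.

A neighbor of a gap cube of side $\ell$ lies in $\{3\ell\le|x-z_S|\le24\ell\}$. If that neighbor is outside the gap, then $3\ell\le10r_S$ or $24\ell\ge R_S/10$. Together with (14), this leaves $O(1)$ possible values of $\ell$.

(c) Since clusters are nested or disjoint, there are fewer than $2\,\#X$ gaps. Let $Q$ be a free cube of side $\ell$. Choose $z\in X$ within $18\ell$ of a point of $Q$, and let $S$ be the set of points of $X$ within $300\ell$ of $z$.

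If $r_S<\ell/10$, then $R_S>299\ell$ and $7\ell\le|x-z_S|\le20\ell$ on $Q$. Then $S$ is a cluster and $Q\subset A_S(10)$, a contradiction. Hence $h\ge\ell/20$ or $\operatorname{diam}S\ge\ell/20$.

In the first case $\ell\asymp h$, because $h\le\rho\le18\ell$, and $Q$ lies within $O(h)$ of $X$. There are $O(\#X)$ such cubes.

For the second case, list $X$ as $z_1,z_2,\dots$, choosing each point as far as possible from its predecessors. Let $\iota_i$ be that distance, with $\iota_1=\infty$. For every $\delta>0$, each point of $X$ lies within $\delta$ of some $z_i$ with $\iota_i\ge\delta$.

Apply this with $\delta=\operatorname{diam}S/3$ to two points that realize the diameter of $S$. We obtain two distinct listed points, and the later one has $\delta\le\iota_i\le5\delta$. Thus $\ell\asymp\iota_i$, and $Q$ lies within $O(\iota_i)$ of $z_i$. Each $i$ accounts for only $O(1)$ such cubes.

Finally, by (a) and (b), each cell takes part in $O(1)$ pairs of neighbors lying in different cells. ∎

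### Weights and bands.

The proofs of Lemmas 3 and 5 use the mesh of a set of centers $Z$, with resolution zero. Give each input $x_i\notin Z$ the weight $\operatorname{dist}(x_i,Z)^{2q}$, and let $w(A)$ be the total weight of the inputs in $A\setminus Z$. Thus $w(\mathbb R^d)=W(Z)$.

A *band* is specified by a gap and an interval $I\subseteq I_S$. It is the union of the cubes of that gap with sides in $I$.

### Proof of Lemma 3.

Let $N(x,t)$ count the inputs within distance $t$ of $x$, with multiplicity. For each input $x$, put
$$\delta(x)=\min\{t\ge0:\ t^{2q}N(x,t)\ge u^2\},$$
where $t^0=1$. This is finite, since for $q=0$ we have $u^2\le W_j\le n$.

Visit the distinct inputs in increasing order of $\delta$. Keep $z$ if the closed ball of radius $2\delta(z)$ about $z$ misses the corresponding balls of the points kept earlier. The resulting set $Z$ satisfies $\operatorname{dist}(x,Z)\le4\delta(x)$ for every input $x$. By hypothesis, either $\#Z>j$ or $W(Z)\ge ju^2$, so
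$$\#Z+W(Z)/u^2\ge j. \tag{15}$$

Suppose that a cube $Q$ of side $\ell$ in the mesh of $Z$ contains an input $x$. Then $8\ell\le4\delta(x)$, so $\ell^{2q}N(x,\ell)<u^2$. By Lemma 1(a), $w(Q)\lesssim u^2$.

A gap has $O(1)$ cubes of each side. Going through the sides in increasing order, we can therefore cut each gap into bands of weight between $u^2$ and $O(u^2)$, and one remainder of weight less than $u^2$. Let $B_1$ be the total number of these bands, and let $B_2$ be the number of free cubes of weight at least $u^2$. There are $O(\#Z)$ cells, so $W(Z)\lesssim u^2(\#Z+B_1+B_2)$. By (15), one of $\#Z$, $B_1$ and $B_2$ is $\gtrsim j$. We construct the functions in each case.

*Centers.* The balls about the points of $Z$ are compact and disjoint, so they remain disjoint when each $\delta(z)$ is replaced by a slightly larger $t_z>0$. The functions $t_z^q\varphi((x-z)/t_z)$ then have disjoint supports, variation $V(\varphi)$, and norm at least $u$.

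*Free cubes.* The function $\ell(Q)^q\varphi(2(x-c(Q))/\ell(Q))$ has variation $O(1)$ and squared norm $\gtrsim w(Q)\ge u^2$. It is supported in $2Q$. Since each cube has $O(1)$ neighbors, a constant fraction of these functions can be chosen with disjoint supports.

*Bands.* Fix smooth functions $\chi_1,\chi_2$ that equal 1 on the balls of radii 6 and 20 about the origin, and vanish outside the balls of radii 7 and 21, respectively. For a band with sides from $\ell_1$ to $\ell_2$, put $v=x-z_S$ and
$$\psi(x)=v_a^q\big(\chi_2(v/\ell_2)-\chi_1(v/\ell_1)\big),$$
where $v_a$ is a coordinate of $v$. By scaling, the variation of each of the two terms does not depend on $\ell_1$ or $\ell_2$. So $V(\psi)\lesssim1$.

On the band, $\psi=v_a^q$ and $|v|\ge\operatorname{dist}(x,Z)$. The best coordinate $a$ therefore gives $\|\psi\|_2^2\ge u^2/d$. The support lies in $\{6\ell_1\le|v|\le21\ell_2\}\subset A_S(2)$, so alternate bands in each gap give disjoint supports. ∎

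### Proof of Lemma 4.

For a node $A$, let $\mathcal V_A\subseteq\mathbb R^n$ consist of the evaluations of $P1_A$, $P\in\mathcal P$. Let $\Pi_*$ project onto the sum of these spaces over the roots. For a nonleaf node $A$, let $\Pi_A$ project onto the orthogonal complement of $\mathcal V_A$ in the sum of the spaces of its children.

These projections are mutually orthogonal, and the sum of their ranges contains every $g_\beta$. The rank of $\Pi_*$ is $O(K)$, each $\Pi_A$ has rank $O(1)$, and $\|\Pi_Ag\|_2\le e_A(g)$.

Put $\tau_0=0$ and $\tau_j=c\sigma2^{\kappa j/2}$ for $j\ge1$. For a small enough constant $c$, the hypothesis gives
$$\sum_{j\ge0}\tau_j\sum_{A\in\mathcal A_j}\|\Pi_Ag_\beta\|_2\le\lambda\|D\beta\|_1.$$
Substitute this into the definition of $\Gamma$ and maximize over each orthogonal component separately. This yields
$$2\Gamma(\lambda)\le\|\Pi_*\varepsilon\|_2^2+\sum_{j\ge0}\sum_{A\in\mathcal A_j}\big(\|\Pi_A\varepsilon\|_2-\tau_j\big)_+^2.$$
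The errors are sub-Gaussian and $\Pi_A$ has bounded rank, so each term of the double sum has mean $\lesssim\sigma^2\exp(-c'\tau_j^2/\sigma^2)$. The lemma follows because $\sum_j2^{aj}\exp(-c''2^{\kappa j})$ is finite. ∎

### Proof of Lemma 5.

We work in the mesh of $Z$. A *ring* is a set $Q\setminus Q'$, where $Q$ is a dyadic cube contained in a mesh cube, and $Q'$ is empty or a proper dyadic subcube of $Q$. Call a set *trivial* if it contains at most one distinct input.

**Step 1: local approximation.** Let $f$ be smooth with $V(f)<\infty$. For a band $A$ with interval $I$, put $\nu_A=\sum_{\ell\in I}V(f;F_{S,\ell})$. For a ring $A$, put $\nu_A=V(f;A)$. We claim that
$$e_A(f)\lesssim\sqrt{w(A)}\,\nu_A. \tag{16}$$
It suffices to find $P\in\mathcal P$ with $|f(x)-P(x)|\lesssim\operatorname{dist}(x,Z)^q\nu_A$ on $A$.

For a band, apply Lemma 2 to its frames, and recall that $\operatorname{dist}(x,Z)\ge8\ell$ on a mesh cube of side $\ell$. For a ring with $Q'$ empty, use (5).

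For any other ring, let $Q=Q_0\supset Q_1\supset\dots\supset Q_m=Q'$ be the chain of successive dyadic children. The closures of $Q_i\setminus Q_{\min(i+2,m)}$, for $0\le i<m$, are blocks because $d\ge2$. They cover $A$, with multiplicity at most two outside a null set, and consecutive ones share a cube of comparable side. Lemma 2, with any $z\in Q'$, gives $\sup_A|f-P|\lesssim\ell(Q)^q\nu_A$. Since $\ell(Q)\le\operatorname{dist}(x,Z)$ on $A$, this proves (16).

**Step 2: splitting.** We show that each nontrivial ring or band $A$ can be partitioned into $O(1)$ rings and bands, each of which is trivial or has weight at most $w(A)/2$.

Let $A=Q\setminus Q'$ be a ring. The dyadic cubes $R\subseteq Q$ with $w(R\cap A)>w(A)/2$ are nested. Let $R$ be the smallest of them or, if there are infinitely many, one that is trivial. The nonempty intersections of $A$ with the children of $R$ are rings of the required kind.

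The remainder $A\setminus R$ has weight less than $w(A)/2$. If $Q'\subset R$, it is a ring or is empty. Otherwise $Q'$ and $R$ are disjoint, and they lie in different children of the smallest dyadic cube $R'$ containing both. Then $A\setminus R$ is the union of $Q\setminus R'$ and the children of $R'$ with $Q'$ and $R$ removed. Each of these is a ring or is empty.

For a band, choose a side $\ell$ such that the smaller cubes and the larger cubes each carry at most half of the weight. These form two bands. Split each nontrivial cube of side $\ell$ as a ring; there are $O(1)$ such cubes.

**Step 3: the forest.** Take as roots the points of $Z$, the free cubes and the gaps, so that there are $O(\#Z)$ roots. Split every nontrivial node as in Step 2. The process terminates, because the inputs outside $Z$ have weights bounded away from zero.

Put $u=\lambda/\sigma$ and $K=\#Z+W(Z)/u^2$. Nonleaf nodes whose weights lie in one interval $(t,2t]$ are never ancestors of one another. So they are disjoint, and there are at most $W(Z)/t$ of them. Any two of them that are bands in the same gap have disjoint intervals. By Lemma 1(b), their values of $\nu_A$ sum to at most $3V(f)$.

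Let $\mathcal A_0$ consist of the nonleaf nodes of weight greater than $u^2$. For $j\ge1$, let $\mathcal A_j$ consist of those with weight in $(2^{-j}u^2,2^{1-j}u^2]$. The count above gives $\#\mathcal A_j\lesssim2^jK$ for all $j\ge0$.

Finally, apply (16) to the function $f_\beta$ of Theorem 1(a), which agrees with $g_\beta$ at the inputs. For $j\ge1$,
$$\sum_{A\in\mathcal A_j}e_A(g_\beta)\lesssim2^{-j/2}u\,V(f_\beta)\lesssim2^{-j/2}\,\frac\lambda\sigma\,\|D\beta\|_1.$$
Lemma 4 now gives $\mathbb E\Gamma(\lambda)\lesssim\sigma^2K$. ∎
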